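\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage}

\title{The Round Sphere and its Dirac Spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{df}[thm]{Definition}

\newcommand{\K}{\mathcal{K}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\vol}{\mathrm{Vol}}
\newcommand{\Scal}{\mathrm{Scal}}
\newcommand{\de}{\mathrm{d}}
\newcommand{\inner}[1]{\left\langle#1\right\rangle}

\begin{document}

\maketitle

\begin{abstract}
\noindent
A sharp upper bound, in terms of the volume, is proved for the sum of the reciprocals of the $2^{[n/2]+1}$ lowest eigenvalues of the modulus of the Dirac operator on $S^n$. It holds for every metric whose conformal class is close to the round one, with no restriction on the conformal factor, and is attained only in constant curvature. As a consequence, in every dimension the round sphere is determined by its Dirac spectrum among these metrics and has no non-trivial isospectral deformation. We also prove that the round $S^4$ is determined by its Dirac spectrum among all closed connected spin manifolds.
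\end{abstract}

\section{Introduction}

Whether a round sphere can be recognized from a spectrum is one of the oldest questions of spectral geometry. For the Laplacian on functions, Tanno gave a positive answer up to dimension six~\cite{Ta73}, and in every dimension for metrics of nearly constant curvature~\cite{Ta80}. Both results rest on positivity properties of the heat invariants. The Dirac operator is less accommodating. Its heat invariants~\cite{DF} suffice in dimensions two and three. In dimension four they cannot separate the Weyl tensor from the Euler characteristic. From dimension five on, the invariant which is quadratic in the curvature is indefinite, even near the round metric.

In this paper we settle the local problem for the Dirac operator in every dimension, and the global one in dimension four. As far as we know, both were open. The main step is an eigenvalue inequality. Let $N=2^{[n/2]}$, let $\lambda_1(g)\leq\lambda_2(g)\leq\ldots$ be the eigenvalues of $|D_g|$, and let $g_0$ be the metric of the unit sphere. We show that
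\begin{equation}\label{eq:main}
\frac{1}{2N}\sum_{j=1}^{2N}\frac{1}{\lambda_j(g)}\;\leq\;\frac{2}{n}\left(\frac{\vol(g)}{\vol(g_0)}\right)^{1/n}
\end{equation}
whenever $g$ is conformal to a metric in a certain $C^2$-neighbourhood of $g_0$, with equality only in constant curvature. The conformal factor is arbitrary, so $g$ itself need not be close to a round metric.

The closest earlier results concern $\lambda_1$ alone. B\"ar proved that on $S^2$ the product $\lambda_1\vol^{1/n}$ is least for the round metric~\cite{Ba92}. For $n\geq3$ the same holds within the round conformal class, by Hijazi's inequality~\cite{Hij}. These statements do not extend to neighbouring classes, as the Berger spheres of~\cite{Hit} show. The lowest eigenvalue splits, and it is only its mean that continues to obey the sharp bound. The use of a sum of reciprocals, and of a centre of mass normalization, goes back to Hersch's inequality for the Laplacian~\cite{He}.

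\bigskip

Sect.~\ref{sec:pre} contains two identities for Killing spinors and the analytic tools to be used later. In Sect.~\ref{sec:dirac} the Dirac operator of an arbitrary metric is written on the round spinor bundle. Sect.~\ref{sec:normal} brings a sequence of would-be counterexamples to a normal form. Their conformal factors may concentrate, and for this reason we work with scale invariant norms. In Sect.~\ref{sec:eig} we expand the lowest eigenvalues and prove \eqref{eq:main}. One term of the expansion is not controlled by those norms, but its leading part cancels between the positive and the negative half of the spectrum. The inverse problem is treated in Sect.~\ref{sec:iso}, where periodicity of the geodesic flow supplies the missing topological information in dimension four. For $n\geq5$ and conformal classes far from the round one, we do not know the answer.

\section{Preliminaries}\label{sec:pre}

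Throughout, $n\geq 3$ and metrics are smooth. Unless otherwise stated, $\nabla$, $\dv$, the Dirac operator $D$ and the non-negative Laplacian $\Delta$ are those of $g_0$. Integrals and norms $\|\cdot\|_p$ on $S^n$ refer to the round measure of total mass one. Vectors and covectors are identified, Clifford multiplication satisfies $X\cdot X=-|X|^2$, and $x_0,\ldots,x_n$ are the coordinates of $\R^{n+1}$.

\subsection{Killing spinors}

The eigenvalues of $D$ are $\pm(\frac n2+k)$, $k=0,1,\ldots$, with multiplicity $N\binom{n+k-1}{k}$; see for instance~\cite{Ba96}. The eigenspaces $\K_\pm$ for $\pm\frac n2$ consist of the Killing spinors,
\begin{equation}\label{eq:kill}
\nabla_X\psi=\mp\tfrac12X\cdot\psi\;.
\end{equation}
Evaluation at any point is an isometry of $\K_\pm$ onto the fibre. Thus an orthonormal basis of $\K_\pm$ is a pointwise orthonormal frame, and the kernel of the orthogonal projection $P_\pm$ onto $\K_\pm$ satisfies $P_\pm(x,x)=1$.

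\begin{lemma}\label{lem:comm}
There are operators $B_\alpha=P_+B_\alpha P_-$ such that
$$
P_+-P_-=\sum\nolimits_{\alpha=0}^n\,[B_\alpha,x_\alpha]\;.
$$
\end{lemma}
\begin{proof}
Let $\gamma_\alpha$ be Clifford multiplication by $x_\alpha+\de x_\alpha$. For $\psi\in\K_-$, the identities $\nabla_X\de x_\alpha=-x_\alpha X$ and $\de x_\alpha\cdot X=-X\cdot\de x_\alpha-2X(x_\alpha)$ give $\nabla_X(\gamma_\alpha\psi)=-\frac12X\cdot\gamma_\alpha\psi$. Hence $\gamma_\alpha$ maps $\K_-$ to $\K_+$. The kernel of $B_\alpha:=\gamma_\alpha P_-$ is
$$
\gamma_\alpha(x)P_-(x,y)=P_+(x,y)\gamma_\alpha(y)\;,
$$
since in the variable $x$ both sides solve \eqref{eq:kill} with the upper sign, and they agree at $x=y$. As $\sum_\alpha x_\alpha\gamma_\alpha=1$, the first expression gives $\sum_\alpha x_\alpha B_\alpha=P_-$ and the second gives $\sum_\alpha B_\alpha x_\alpha=P_+$.
\end{proof}

\begin{lemma}\label{lem:green}
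Let $f$ be a smooth real function of mean zero and $\psi\in\K_\pm$ a unit spinor. Then $f\psi\perp\K_\pm$ and, the inverse being taken on $\K_\pm^\perp$,
$$
\inner{f\psi,(\pm D-\tfrac n2)^{-1}f\psi}=(n-1)\int f\,\Delta^{-1}f\;.
$$
\end{lemma}
\begin{proof}
Put $u:=\Delta^{-1}f$. From \eqref{eq:kill} and $D(\de u\cdot\psi)=(\Delta u)\psi-\de u\cdot D\psi-2\nabla_{\de u}\psi$ we get
$$
(\pm D-\tfrac n2)\bigl((n-1)u\,\psi\pm\de u\cdot\psi\bigr)=f\psi\;.
$$
This proves the orthogonality. The inner product in the statement is real, while $\inner{\psi,\de u\cdot\psi}$ is pointwise imaginary, and the formula follows.
\end{proof}

\subsection{Function spaces}\label{sec:spaces}

We write $H^t$ for the Sobolev spaces based on $L^2$. We shall use the embeddings $H^{1/2}\subset L^{2n/(n-1)}$ and $H^1\subset L^{2n/(n-2)}$, and their duals.

We also need the Lorentz space $L^{n,1}\subset L^n$. It is a rearrangement invariant Banach lattice, obtained by real interpolation between $L^p$ and $L^q$ for $1<p<n<q<\infty$~\cite{BS}. Elliptic estimates therefore hold in it as they do in $L^p$. A function with gradient in $L^{n,1}$ is continuous~\cite{St}. Let $\X$ be the space of sections, of a tensor or spinor bundle, with finite norm
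$$
\|a\|_\X:=\|a\|_\infty+\|\nabla a\|_{L^{n,1}}\;.
$$
Products are continuous in this norm, and $D:\X\to L^{n,1}$ is an isomorphism.

\subsection{A perturbation formula}

The next lemma is second order perturbation theory (cf.~\cite{Ka}). The form of the remainder will be important.

\begin{lemma}\label{lem:pert}
Let $A$ be a compact self-adjoint operator with largest eigenvalue $\kappa>0$, of multiplicity $N$ and with eigenprojection $P$. Put $S:=(\kappa-A)^{-1}(1-P)$. If $V$ is compact, self-adjoint and of small norm, the sum of the $N$ largest eigenvalues of $A+V$ is
$$
\Tr\,P(A+V)P+\Tr\,PVSVP+O\bigl(\|V\|\,\|VP\|^2\bigr)\;.
$$
\end{lemma}
\begin{proof}
These eigenvalues lie within $\|V\|$ of $\kappa$. For real $z$ with $|z-\kappa|\leq2\|V\|$, the compression of $z-A-V$ to the range of $1-P$ is positive, with inverse $S_z=S+O(\|V\|)$. By taking the Schur complement, $A+V$ has as many eigenvalues greater than $z$ as the $N\times N$ matrix $P(A+V+VS_zV)P$. This matrix differs from $P(A+V+VSV)P$ by $O(\|V\|\,\|VP\|^2)$, uniformly in $z$. The ordered eigenvalues of the latter therefore agree with the $N$ largest ones of $A+V$ up to the same error.
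\end{proof}

\section{The Dirac operator of an arbitrary metric}\label{sec:dirac}

Every metric on $S^n$ can be written in a unique way as
\begin{equation}\label{eq:dec}
g=r^4\,\hat g\;,\qquad\hat g(X,Y)=g_0(e^{-a}X,e^{-a}Y)\;,
\end{equation}
with $r$ a positive function and $a$ a field of symmetric trace-free endomorphisms. The field $a$ encodes the conformal class. The metric $\hat g$ has the round volume form, so that $r^{2n}$ is the volume density of $g$. We set
$$
b:=e^a\;,\qquad h:=b-1\;,\qquad s:=r-1\;.
$$
Since $b$ sends $g_0$-orthonormal frames $(e_i)$ to $\hat g$-orthonormal ones, it identifies the two spinor bundles. The Dirac operator of $\hat g$ then becomes a self-adjoint operator $\hat D$ on round $L^2$-spinors. The following is a form of the formula of Bourguignon and Gauduchon~\cite{BG}.

\begin{lemma}\label{lem:BG}
One has $\hat D=D+W$, where
\begin{equation}\label{eq:W}
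W=\sum\nolimits_j h(e_j)\cdot\nabla_{e_j}+E\;,\qquad E=\tfrac12\,(\dv h)\cdot{}+T\;,
\end{equation}
and $T$ is Clifford multiplication by a real $3$-form. If $\|a\|_\infty\leq1$, then $|T|\leq C|a|\,|\nabla a|$.
\end{lemma}
\begin{proof}
The connection $b^{-1}\nabla^{\hat g}\,b=\nabla+\Gamma$ preserves $g_0$. With $\Gamma_{ijk}:=\inner{\Gamma_{be_i}e_j,e_k}$,
$$
\hat D=\sum\nolimits_jb(e_j)\cdot\nabla_{e_j}+\tfrac14\sum\nolimits_{i,j,k}\Gamma_{ijk}\,e_i\cdot e_j\cdot e_k\;.
$$
The last sum consists of a real $3$-form $T$, which acts symmetrically, and a real vector, which acts antisymmetrically. The formal adjoint of the first sum exceeds it by $(\dv b)\cdot\,$. Since $\hat D$ is symmetric, the vector is $\frac12\dv b$.

The form $T$ depends only on the total antisymmetrization of $\Gamma_{ijk}$. As $\nabla^{\hat g}$ has no torsion,
$$
\Gamma_{ijk}-\Gamma_{jik}=\inner{b^{-1}\bigl((\nabla_{be_i}b)e_j-(\nabla_{be_j}b)e_i\bigr),e_k}\;.
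$$
The endomorphisms $\nabla_Xb$ are symmetric. Hence, upon antisymmetrizing, $b^{-1}$ may be replaced by $b^{-1}-1$, and this gives the bound.
\end{proof}

By conformal covariance, $D_g=r^{-(n+1)}\hat D\,r^{n-1}$. Multiplication by $r^n$ is unitary from $L^2(g)$ to $L^2(\hat g)$. Thus, when $\hat D$ is invertible, $D_g^{-1}$ is unitarily equivalent to
\begin{equation}\label{eq:K}
K:=r\,\hat D^{-1}\,r\;.
\end{equation}

\section{The normal form}\label{sec:normal}

We shall argue with sequences of metrics. The index is omitted, and limits are taken along the sequence.

\begin{df}\label{df:normal}
A sequence of metrics \eqref{eq:dec} with $\vol(g)=\vol(g_0)$ is in \emph{normal form} if
\begin{itemize}
\item[(i)] $\|a\|_\X\to0$ and $\|s\|_{2n}\to0$;
\item[(ii)] $|\dv a|\leq\eta\,|a|$ pointwise, with constants $\eta\to0$;
\item[(iii)] $\int s\,x_\alpha=0$ for $\alpha=0,\ldots,n$.
\end{itemize}
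\end{df}

\begin{prop}\label{prop:normal}
Suppose that $\vol(g)=\vol(g_0)$, that $\lambda_1(g)\leq\frac n2$, and that $a\to0$ in $C^2$. After discarding finitely many terms, the sequence can be brought to normal form by pulling back with diffeomorphisms.
\end{prop}

The proof occupies the four subsections below. Notice that $\|s\|_{2n}\to0$ if and only if the density $r^{2n}$ tends to $1$ in $L^1$. This property is preserved by diffeomorphisms whose round Jacobians tend uniformly to $1$.

\subsection{The conformal factor}

Let $p:=2n/(n-2)$ and
$$
Q_{\hat g}(u):=\int\Bigl(\tfrac{4(n-1)}{n-2}\,|\de u|_{\hat g}^2+\Scal_{\hat g}\,u^2\Bigr)\;.
$$
Hijazi's inequality~\cite{Hij} says that $\lambda_1(g)^2$ is at least $\frac{n}{4(n-1)}$ times the first eigenvalue of the conformal Laplacian of $g$. That eigenvalue is the minimum of $Q_{\hat g}(u)/\int r^4u^2$. Hence there is $u>0$ with $\|u\|_p=1$ and
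\begin{equation}\label{eq:hij}
Q_{\hat g}(u)\leq n(n-1)\int r^4u^2\leq n(n-1)\;,
\end{equation}
the last step being H\"older's inequality.

The sharp Sobolev inequality reads $Q_{g_0}(u)\geq n(n-1)\|u\|_p^2$~\cite{Au,Tal}. Since $Q_{\hat g}=(1+o(1))\,Q_{g_0}$, the functions $u$ form a minimizing sequence for it, and $\int r^4u^2\to1$. Positive normalized minimizing sequences converge to the constant modulo the conformal group, by~\cite{Li} and the description of the extremals. That is, there are conformal maps $\phi$, with Jacobians $J$, such that $J^{1/p}\,u\circ\phi\to1$ in $L^p$.

The factor of $\phi^*g$ in \eqref{eq:dec} is $\tilde r=J^{1/2n}\,r\circ\phi$, and the integral $\int r^4u^2$ is unchanged when $r$ and $u$ are both transformed. Therefore $\int\tilde r^4\to1$, while $\|\tilde r^4\|_{n/2}=1$. By uniform convexity $\tilde r^4\to1$ in $L^{n/2}$. So the volume density of $\phi^*g$ tends to $1$ in $L^1$.

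\subsection{The conformal class}

After composing with rotations, we may assume that $\phi$ is the dilation $y\mapsto\delta y$, with $0<\delta\leq1$, in a stereographic coordinate $y\in\R^n$.

We first arrange that $a$ vanishes at $y=0$. Let $\zeta$ be a fixed cut-off function equal to $1$ near the origin, and let
$$
\theta(y):=y+\zeta(y)\bigl(e^{a(0)}-1\bigr)y\;.
$$
Then $\theta\to\mathrm{id}$ in $C^\infty$. The field $a$ of $\theta^*g$ vanishes at the origin and still tends to zero in $C^2$. The map $\phi^{-1}\theta\phi$ is $y\mapsto y+\zeta(\delta y)(e^{a(0)}-1)y$, and its round Jacobian tends uniformly to $1$, whatever the $\delta$'s. Hence the volume density of $\phi^*\theta^*g$ also tends to $1$ in $L^1$. We replace $g$ by $\theta^*g$ and put $\epsilon:=\|a\|_{C^1}$.

The conformal class of $\phi^*g$ is described by $\phi^*a$. On the hemisphere $|y|\leq1$ this is the matrix $a(\delta y)$, which is $O(\epsilon)$ in $C^1$. On the other hemisphere we use the coordinate $z=y/|y|^2$, in which $\phi(z)=z/\delta$. The matrix $a'(z)$ of $a$ in this chart is the conjugate of $a(y)$ by the reflection $1-2zz^t/|z|^2$. As $a$ vanishes at $y=0$,
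$$
|a'(z)|\leq C\epsilon\,(1+|z|)^{-1}\;,\qquad|\partial a'(z)|\leq C\epsilon\,(1+|z|)^{-2}\;.
$$
Thus $\partial a'$ has norm $O(\epsilon)$ in $L^{n,1}(\R^n)$. The gradient of $a'(z/\delta)$ has the same norm, by scale invariance. We conclude that $\|\phi^*a\|_\X\leq C\epsilon$, and the metrics $\phi^*g$ satisfy (i).

\subsection{The gauge condition}

Assuming (i), we now achieve $\dv a=0$. This is the slice construction of Ebin and York~\cite{Eb,Yo}, carried out in the space $\X$.

Let $X$ be a vector field with $\|X\|_\X+\|\nabla X\|_\X$ small. Put $\phi_X(x):=(x+X)/|x+X|$ and $g_X:=\phi_X^*g_0$. Let $a_X$ be the field obtained by writing $g$ as in \eqref{eq:dec}, with $g_X$ in place of $g_0$. Then
$$
F(X,a):=\dv_{g_X}a_X
$$
is a smooth map, near $(0,0)$, with values in the $1$-forms of class $L^{n,1}$. Its derivative in $X$ at the origin is $X\mapsto\frac12\dv(\mathcal{L}_Xg_0)^\circ$, where $\circ$ denotes the trace-free part. This operator is elliptic and self-adjoint, and its kernel is the space $\mathfrak c$ of conformal vector fields. The implicit function theorem gives $X\to0$ and $Y\in\mathfrak c$ with $F(X,a)=Y$.

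The last equation is a quasilinear elliptic system for $X\in C^1\cap W^{2,n}$. Its data are smooth and its leading coefficients continuous, so $X$ is smooth. Since $a_X$ is $g_X$-symmetric and trace-free, its divergence annihilates the conformal vector fields of $g_X$. In particular
$$
\int_{S^n}\inner{Y,\phi_X^*Y}\,\de\vol_{g_X}=0\;.
$$
But $\mathfrak c$ has finite dimension and $\phi_X\to\mathrm{id}$ in $C^1$, so this forces $Y=0$. The metrics $(\phi_X^{-1})^*g$ satisfy (i) and have $\dv a=0$.

\subsection{The centre of mass}

For $\xi\in\R^{n+1}$, let $\phi_\xi$ be the time one map of the gradient flow of $\inner{\xi,x}$. It is conformal, with Jacobian $J_\xi=1-n\inner{\xi,x}+O(|\xi|^2)$. For $|\xi|\leq1$,
$$
\int x\,J_\xi^{1/2n}\;r\circ\phi_\xi=-\frac{\xi}{2(n+1)}+O(|\xi|^2)+O(\|s\|_1)\;.
$$
By Brouwer's theorem the left hand side vanishes at some $\xi=O(\|s\|_1)$. Then $\phi_\xi^*g$ satisfies (i) and (iii). Its field $\phi_\xi^*a$ is divergence free for the connection of $\phi_\xi^*g_0$, which differs from $\nabla$ by $O(|\xi|)$. This gives (ii) and completes the proof of Proposition~\ref{prop:normal}.\qed

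\section{The lowest eigenvalues}\label{sec:eig}

Fix a sequence in normal form, and set
$$
\kappa:=2/n\;,\qquad\sigma^2:=\|a\|_2^2+\|s\|_2^2\;.
$$
Our aim is to compute the left hand side of \eqref{eq:main} up to an error $o(\sigma^2)$.

\subsection{Estimates for the inverse}

We have $\dv h=\dv a+O(|a|\,|\nabla a|)$. By Lemma~\ref{lem:BG} and conditions (i) and (ii),
\begin{equation}\label{eq:E}
|E|\leq|a|\,m\qquad\text{with}\qquad\|m\|_{L^{n,1}}\to0\;.
\end{equation}
Hence $W\to0$ in norm, both from $H^1$ to $L^2$ and from $\X$ to $L^{n,1}$. By symmetry and interpolation, $W\to0$ from $H^t$ to $H^{t-1}$ for $0\leq t\leq1$. So $\hat D$ is eventually invertible, and
\begin{equation}\label{eq:inv}
\hat D^{-1}-D^{-1}\to0\quad\text{from }H^{t-1}\text{ to }H^t\;\;(0\leq t\leq1)\;,\quad\text{and from }L^{n,1}\text{ to }L^\infty\;.
\end{equation}
Multiplication by $s$ tends to zero from $L^2$ to $H^{-1/2}$ and from $H^{1/2}$ to $L^2$, because $\|s\|_{2n}\to0$. It follows that the operator \eqref{eq:K} has the form
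$$
K=D^{-1}+V\;,\qquad\|V\|\to0\;.
$$

Let $\psi\in\K_\pm$ be a unit spinor. Since $h$ is symmetric, \eqref{eq:kill} and \eqref{eq:W} give
\begin{equation}\label{eq:Wpsi}
W\psi=\pm\tfrac12(\tr h)\,\psi+E\psi\;,\qquad\tr h=\tfrac12|a|^2\,(1+o(1))\;.
\end{equation}
Put $\chi_\psi:=\hat D^{-1}W\psi$, so that
\begin{equation}\label{eq:Dpsi}
\hat D^{-1}\psi=\pm\kappa\,(\psi-\chi_\psi)\;.
\end{equation}
By \eqref{eq:E} and H\"older's inequality, $W\psi$ is $o(\sigma)$ in $L^{2n/(n+2)}\subset H^{-1}$. It also tends to zero in $L^{n,1}$. Thus \eqref{eq:inv} yields
\begin{equation}\label{eq:chi}
\|\chi_\psi\|_2=o(\sigma)\;,\qquad\|\chi_\psi\|_\infty\to0\;.
\end{equation}

\begin{lemma}\label{lem:matrix}
Let $M:=W\hat D^{-1}W$ and $A:=\pm D^{-1}$. For a unit spinor $\psi\in\K_\pm$,
\begin{align}
\pm V\psi&=(A+\kappa)\,s\psi+o(\sigma)\qquad\text{in }L^2\;,\label{eq:Vpsi}\\
\pm\inner{\psi,K\psi}&=\kappa+2\kappa\int s+\inner{s\psi,A\,s\psi}\pm\kappa^2\inner{\psi,(M-W)\psi}+o(\sigma^2)\;.\label{eq:diag}
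\end{align}
\end{lemma}
\begin{proof}
By \eqref{eq:Dpsi},
$$
K\psi=\pm\kappa\,(\psi+s\psi-\chi_\psi-s\chi_\psi)+\hat D^{-1}(s\psi)+s\,\hat D^{-1}(s\psi)\;.
$$
The two terms containing $\chi_\psi$ are $o(\sigma)$ by \eqref{eq:chi}. The last term has norm at most $C\|s\|_n\|s\|_2=o(\sigma)$. In the one before it, $\hat D^{-1}$ may be replaced by $D^{-1}$. This proves \eqref{eq:Vpsi}. Next,
$$
\inner{\psi,K\psi}=\langle\psi,\hat D^{-1}\psi\rangle+2\,\mathrm{Re}\,\langle s\psi,\hat D^{-1}\psi\rangle+\langle s\psi,\hat D^{-1}s\psi\rangle\;.
$$
Applying \eqref{eq:Dpsi} twice, the first term is exactly $\pm\kappa+\kappa^2\inner{\psi,(M-W)\psi}$. By \eqref{eq:inv} and \eqref{eq:chi}, the other two are $\pm2\kappa\int s$ and $\inner{s\psi,D^{-1}s\psi}$, up to $o(\sigma^2)$.
\end{proof}

\subsection{The cancellation between the two signs}

A direct estimate of $\inner{\psi,M\psi}$ would require a bound on $W\psi$ in $H^{-1/2}$, whereas we have a suitable one only in $H^{-1}$. What enters the final formula, however, is the difference of the traces over $\K_+$ and $\K_-$, and this behaves better.

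\begin{lemma}\label{lem:cancel}
One has
$$
\Tr\,(P_+-P_-)M=o(\sigma^2)\;,\qquad\Tr\,(P_+-P_-)W=\tfrac N2\,\|a\|_2^2+o(\sigma^2)\;.
$$
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:comm}, the first trace equals $\sum_\alpha\Tr\,B_\alpha[x_\alpha,M]$. Cyclicity applies because $B_\alpha$ has finite rank and a smooth kernel. It is then enough to bound $\inner{\psi,[x_\alpha,M]\psi'}$ for unit spinors $\psi\in\K_-$ and $\psi'\in\K_+$. Now
$$
[x_\alpha,M]=[x_\alpha,W]\hat D^{-1}W+W\hat D^{-1}[\hat D,x_\alpha]\hat D^{-1}W+W\hat D^{-1}[x_\alpha,W]\;.
$$
Here $[W,x_\alpha]$ and $[\hat D,x_\alpha]$ are Clifford multiplications by $h(\de x_\alpha)$ and $b(\de x_\alpha)$. So the matrix element is bounded by a constant times
$$
\|a\|_2\,\|\chi_{\psi'}\|_2+\|\chi_\psi\|_2\,\|\chi_{\psi'}\|_2+\|\chi_\psi\|_2\,\|a\|_2\;,
$$
which is $o(\sigma^2)$ by \eqref{eq:chi}.

For the second trace we use \eqref{eq:Wpsi}. Since $P_\pm(x,x)=1$, both $\Tr\,P_+E$ and $\Tr\,P_-E$ equal $\int\tr E$, and they cancel. What remains is $N\int\tr h$.
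\end{proof}

\subsection{The expansion}

\begin{prop}\label{prop:exp}
For a sequence in normal form,
$$
\frac1{2N}\sum_{j=1}^{2N}\frac1{\lambda_j(g)}\leq\frac2n\Bigl(1-\frac1{2n}\,\|a\|_2^2-\frac{n-1}{n+1}\,\|s\|_2^2\Bigr)+o(\sigma^2)\;.
$$
\end{prop}
\begin{proof}
Since $\|V\|\to0$, the numbers $1/\lambda_j(g)$, $j\leq2N$, are eventually the $N$ largest eigenvalues of $K$ together with the $N$ largest ones of $-K$. We apply Lemma~\ref{lem:pert} to $A=\pm D^{-1}$, perturbed by $\pm V$. By \eqref{eq:Vpsi} we have $\|VP_\pm\|=O(\sigma)$, so the remainder is $o(\sigma^2)$.

Let $s_0:=s-\int s$. On $\K_\pm^\perp$ there is the identity
$$
A+(A+\kappa)^2(\kappa-A)^{-1}=\kappa\bigl(1+2n\,(\pm D-\tfrac n2)^{-1}\bigr)\;.
$$
By Lemma~\ref{lem:green}, for every unit $\psi\in\K_\pm$ the terms quadratic in $s$ add up to
$$
\inner{s\psi,A\,s\psi}+\inner{(A+\kappa)s\psi,S(A+\kappa)s\psi}=\kappa\Bigl(\|s\|_2^2+2n(n-1)\int s_0\,\Delta^{-1}s_0\Bigr)\;.
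$$
Summing over orthonormal bases of $\K_+$ and $\K_-$, and using Lemmas~\ref{lem:matrix} and~\ref{lem:cancel}, we find
\begin{equation}\label{eq:exp}
\frac1{2N}\sum_{j=1}^{2N}\frac1{\lambda_j(g)}=\kappa\Bigl(1-\frac1{2n}\,\|a\|_2^2+I\Bigr)+o(\sigma^2)\;,
\end{equation}
where
$$
I:=2\int s+\|s\|_2^2+2n(n-1)\int s_0\,\Delta^{-1}s_0\;.
$$

It remains to bound $I$, bearing in mind that $s$ need not be pointwise small. By Taylor's formula, the volume constraint $\int(1+s)^{2n}=1$ reads
$$
2\int s=-\int\Phi(s)\,s^2\;,\qquad\Phi(s):=2(2n-1)\int_0^1(1-t)(1+ts)^{2n-2}\,\de t\;.
$$
The function $\Phi$ increases on $[-1,\infty)$, with $\Phi(-1)=2-\frac1n$ and $\Phi(0)=2n-1$. Let $c\in(0,1)$ be defined by $\Phi(-c)=n$. Write $s=s'+s''$, where $s''$ equals $s$ on the set $\{s<-c\}$ and vanishes elsewhere. Then
\begin{equation}\label{eq:vol}
2\int s+\|s\|_2^2\leq-(n-1)\,\|s'\|_2^2-\frac{n-1}{n}\,\|s''\|_2^2\;.
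\end{equation}

The measure of $\{s<-c\}$ tends to zero. Hence $s''$ is $o(\sigma)$ in $L^{2n/(n+2)}$, and so in $H^{-1}$. By (iii), $s_0$ is the projection of $s$ onto the spherical harmonics of degree at least two, on which $\Delta\geq2(n+1)$. Therefore
$$
\int s_0\,\Delta^{-1}s_0\leq\frac{\|s'\|_2^2}{2(n+1)}+o(\sigma^2)\;.
$$
Together with \eqref{eq:vol}, this gives $I\leq-\frac{n-1}{n+1}\,\|s\|_2^2+o(\sigma^2)$.
\end{proof}

\subsection{The sharp inequality}

We can now put the pieces together.

\begin{thm}\label{thm:ineq}
For each $n\geq3$ there is a $C^2$-neighbourhood $\U$ of $g_0$ with the following property. For every metric $g$ on $S^n$ conformal to a metric in $\U$, the operator $D_g$ is invertible and
$$
\frac{1}{2N}\sum_{j=1}^{2N}\frac{1}{\lambda_j(g)}\;\leq\;\frac{2}{n}\left(\frac{\vol(g)}{\vol(g_0)}\right)^{1/n}.
$$
Equality holds if and only if $g$ has constant curvature.
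\end{thm}
\begin{proof}
Both sides scale in the same way, and metrics of constant curvature give equality. Suppose that the theorem fails. Then there is a sequence of metrics of volume $\vol(g_0)$, none of constant curvature, with $a\to0$ in $C^2$ and with left hand side in $[\frac2n,+\infty]$. In particular $\lambda_1(g)\leq\frac n2$.

By Proposition~\ref{prop:normal} we may take the sequence in normal form. We have $\sigma>0$, for otherwise $g=g_0$. By Proposition~\ref{prop:exp} the left hand side is then eventually smaller than $\frac2n$, a contradiction.
\end{proof}

\noindent{\bf Remark:} Neither the mean over $j$ nor the restriction on the conformal class can be dropped. Consider the Berger metric on $S^3$ whose Hopf fibres are stretched by $t=e^\tau$. For $t$ near $1$, the lowest eigenvalues of $|D_g|$ are $2-\frac t2$ and $\frac t2+\frac1t$, each of multiplicity two~\cite{Hit}. After normalizing the volume they become
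$$
\tfrac32-\tfrac13\tau^2+O(\tau^3)\qquad\text{and}\qquad\tfrac32+\tfrac23\tau^2+O(\tau^3)\;.
$$
So $\lambda_1$ falls below its round value while the mean rises, in agreement with \eqref{eq:exp} for $|a|^2=\frac23\tau^2$. At $t=4$ there are harmonic spinors, and the inequality fails.

\section{The isospectral problem}\label{sec:iso}

We call two closed Riemannian spin manifolds \emph{isospectral} if the squares of their Dirac operators have the same eigenvalues with the same multiplicities. By Weyl's law they then have the same dimension and volume.

\subsection{Spheres of arbitrary dimension}

\begin{thm}\label{thm:local}
Let $n\geq3$, and let $g$ be conformal to a metric in the neighbourhood $\U$ of Theorem~\ref{thm:ineq}. If $g$ is isospectral to $g_0$, it is isometric to $g_0$. Furthermore, a $C^2$-continuous path of isospectral metrics starting at $g_0$ consists of metrics isometric to $g_0$.
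\end{thm}
\begin{proof}
An isospectral metric gives equality in Theorem~\ref{thm:ineq}. It thus has constant curvature, and the volume fixes the radius. Along a path, the set of parameters at which the curvature is identically $1$ is closed. It is also open, by the first statement applied after a diffeomorphism.
\end{proof}

Only the volume and the first $2N$ eigenvalues have been used. In dimension four the rest of the spectrum makes the hypothesis on the conformal class unnecessary.

\subsection{The four-dimensional sphere}

We first determine the topology from the geodesic flow and then use a heat invariant. This strategy was used by Polterovich and Sher for the Steklov spectrum of a ball~\cite{PS}. The link between clustering of eigenvalues and periodicity of the flow is due to Duistermaat and Guillemin~\cite{DG}.

We need B\'erard Bergery's version of the Bott--Samelson theorem (\cite{BB}, \cite[Thm.~7.37]{Be}). It concerns a closed connected manifold of dimension at least two, in which all unit speed geodesics from some point return to it at a common time. The conclusion is that the fundamental group is finite and that the rational cohomology ring is generated by one element.

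\begin{lemma}\label{lem:top}
Let $(Z,g)$ be a closed connected spin manifold isospectral to $(S^4,g_0)$. Then $\pi_1(Z)$ is finite, and the Euler characteristic is $\chi(Z)=2/|\pi_1(Z)|$.
\end{lemma}
\begin{proof}
The eigenvalues of $|D_g|$ are positive integers, so $e^{2\pi i|D_g|}=1$. The operator $|D_g|$ is pseudodifferential, with scalar principal symbol $|\xi|$. By propagation of singularities~\cite[Ch.~VIII]{Tay}, $e^{-it|D_g|}$ moves wave front sets along the geodesic flow. Every ray of the cotangent bundle is a wave front set, so the flow at time $2\pi$ is the identity. Hence $\pi_1(Z)$ is finite.

The universal cover $\tilde Z$ is closed and its geodesic flow is periodic as well. Its rational cohomology has one generator, so $b_2(\tilde Z)\leq1$. As $\tilde Z$ is spin, its intersection form is even and unimodular, and cannot have rank one. Thus $b_2(\tilde Z)=0$ and $\chi(\tilde Z)=2$.
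\end{proof}

\begin{thm}\label{thm:four}
A closed connected Riemannian spin manifold isospectral to the unit sphere $S^4$ is isometric to it.
\end{thm}
\begin{proof}
On a spin $4$-manifold $(Z,g)$, the constant term in the small time expansion of $\Tr\,e^{-tD_g^2}$ is~\cite{DF,Gi}
$$
\frac{1}{5760\,\pi^2}\int_Z\bigl(5\,\Scal^2-8\,|\mathrm{Ric}|^2-7\,|\mathrm{Riem}|^2\bigr)\,\de\vol_g\;.
$$
Recall that $|\mathrm{Weyl}|^2=|\mathrm{Riem}|^2-2|\mathrm{Ric}|^2+\frac13\Scal^2$, and that the integral of $|\mathrm{Riem}|^2-4|\mathrm{Ric}|^2+\Scal^2$ is $32\pi^2\chi(Z)$. The constant term is therefore
$$
\frac{11}{180}\,\chi(Z)-\frac{1}{320\,\pi^2}\int_Z|\mathrm{Weyl}|^2\,\de\vol_g\;.
$$
For the round sphere it equals $\frac{11}{90}$. If $Z$ is isospectral to the sphere, Lemma~\ref{lem:top} gives $\chi(Z)\leq2$. The two values can then agree only if $Z$ is simply connected and its Weyl tensor vanishes.

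By Kuiper's theorem~\cite{Ku}, a closed, simply connected, locally conformally flat manifold is conformally diffeomorphic to the round sphere. Theorem~\ref{thm:local} now shows that $g$ is isometric to $g_0$.
\end{proof}

\end{document}
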